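\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Finite speed of propagation for a fourth order system]{Finite speed of propagation for a degenerate parabolic system modeling layered thin films}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K41, 35K65, 35Q35, 35R35}
\keywords{Thin film; degenerate parabolic system; finite speed of propagation; waiting time}

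\begin{document}

\begin{abstract}
We prove that weak solutions of a strongly coupled, fourth order degenerate parabolic system describing thin fluid layers propagate with finite speed, for any number of layers and in any dimension, and we determine the optimal spreading rate. For two layers in one dimension, the same bound holds for the support of each layer separately.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{S:1}

This paper is concerned with the supports of non-negative solutions $u=(u_1,\ldots,u_N)$ of the degenerate system
\begin{equation}\label{eq:S}
\p_tu_i=-\dv(u_i\nabla P_i),\qquad P_i:=Q_i-(Bu)_i,\qquad Q_i:=\Delta(Au)_i,
\end{equation}
in $(0,T)\times\R^d$. Here $A$ and $B$ are constant $N\times N$ matrices, $A$ being symmetric and positive definite and $B$ arbitrary. The main example is the thin film approximation of the Muskat problem \cite{EMM},
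\begin{equation}\label{eq:M}
\p_tf=-\dv[f\nabla\Delta(\alpha f+\beta g)],\qquad \p_tg=-\dv[g\nabla\Delta(f+g)],
\end{equation}
where $f$ and $g$ are the thicknesses of two fluid layers in a porous medium and $\alpha>\beta>0$ depend on the viscosities and surface tensions. It takes the form \eqref{eq:S} with $u=(f,\beta g)$ and $B=0$, and gravity contributes a matrix $B\neq0$. System \eqref{eq:S} is also a model for cell-cell adhesion, cf. \cite{CEFF}.

Matioc \cite{M} constructed non-negative global weak solutions of \eqref{eq:M} on an interval by using together the two functionals
\[
\E_1(u):=\frac12\int\sum_{i,k}A_{ik}\nabla u_i\cdot\nabla u_k\,dx,\qquad \E_2(u):=\int\sum_i\Phi(u_i)\,dx,
\]
where $\Phi(s):=s\ln s-s$. The entropy $\E_2$ controls second derivatives of all components, with no degenerate weight, and the energy $\E_1$ controls the fluxes. For the Thin Film equation $\p_tv+\p_x(v^n\p_x^3v)=0$ this pairing goes back to \cite{BF}. Solutions in the whole space were obtained in \cite{MMS} for $N=1$, in \cite{LM1} for $N=2$ and $d\leq2$, and in \cite{CEFF} for $N=2$ and all $d$.

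The motion of the free boundaries is not considered in \cite{M}. For the Thin Film equation with $n=1$, finite speed of propagation is due to Bernis \cite{B1} when $d=1$ and to Bertsch, Dal Passo, Garcke, and Gr\"un \cite{BDGG} when $d=2,3$. Waiting times are studied in \cite{DGG,DF}. These works use local estimates for powers $v^{1+\kappa}$, whose dissipation has no evident sign for a coupled system. That compactly supported data yield compactly supported solutions is stated as a conjecture in \cite{CEFF}. For the second order system ($A=0$) in one dimension, Lauren\c cot and Matioc \cite{LM2} proved that the \emph{total} thickness propagates with finite speed. They point out in \cite{LM3} that the question is open for a \emph{single} phase. We answer the first question for \eqref{eq:S}, and the second one for two layers with capillarity in one dimension, by localizing both functionals.

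We call $u:[0,T]\times\R^d\to[0,\infty)^N$ a \emph{weak solution} if $u\in C([0,T],L_1)\cap L_2(0,T;H^2)$ and
\begin{equation}\label{eq:W}
\int u_i(t)\varphi\,dx-\int u_i(0)\varphi\,dx=-\int_0^t\!\!\int P_i\dv(u_i\nabla\varphi)\,dx\,ds
\end{equation}
for all $i$, $t\in[0,T]$, and $\varphi\in C_c^\infty(\R^d)$. The solutions found in \cite{LM1,CEFF} are of this type. Letting $\varphi\to1$ shows that mass is conserved. We set
\[
\rho:=\sum_iu_i,\qquad m:=\int\rho\,dx,\qquad \omega(t):=(mt)^{1/(d+4)}+|B|^{(d+3)/2}mt,
\]
and write $\B_r(x)$ for open balls, with $\B_r:=\B_r(0)$. Unless otherwise stated, the positive constants $c$ and $C$ depend only on $d$, $N$, and $A$.

\begin{thm}\label{T:1}
Let $d,N\geq1$. Every weak solution of \eqref{eq:S} has the following properties for $t\in[0,T]$:
\begin{itemize}
\item[$(1)$] $\supp\rho(t)\subset\{x:\dist(x,\supp\rho(0))\leq C\omega(t)\}$.
\item[$(2)$] If $B=0$ and $\rho(0)\not\equiv0$ has compact support, then $\diam\supp\rho(t)\geq c(mt)^{1/(d+4)}$.
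\item[$(3)$] Let $E\subset\R^d$ be measurable and $\int_{\B_r(x)}\rho(0)\leq\kappa r^{d+4}$ for all $x\in E$ and $r>0$. Then $\rho(t)=0$ a.e. in $E$ as long as $\kappa t\leq c$ and $|B|^{(d+4)/2}mt\leq c$.
\end{itemize}
\end{thm}

Assertion $(1)$ proves the conjecture of \cite{CEFF} for the two-species system considered there, and $(2)$ shows that the rate is optimal when $B=0$. No energy or entropy inequality is assumed. To our knowledge, the theorem is new even for $N=1$ when $d\geq4$.

When $d=1$, we say that a weak solution has \emph{finite energy} if $u\in L_\infty(0,T;H^1)$ and, in the sense of distributions,
\begin{equation}\label{eq:J}
\p_x(u_iQ_i)-Q_i\p_xu_i=\sqrt{u_i}\,j_i\qquad\text{with $j_i\in L_2((0,T)\times\R)$}.
\end{equation}
We take $j_i=0$ where $u_i=0$. The one-dimensional solutions of \cite{LM1} have this property, by the main theorem of that paper and the remark following it.

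\begin{thm}\label{T:2}
Let $d=1$ and $N=2$. Every weak solution of \eqref{eq:S} with finite energy satisfies
\[
\supp u_i(t)\subset\{x:\dist(x,\supp u_i(0))\leq C\omega(t)\}\qquad\text{for $i=1,2$ and $t\in[0,T]$.}
\]
\end{thm}

In particular, a compactly supported layer stays compactly supported, whatever the support of the other one. This does not follow from Theorem \ref{T:1}: a layer is carried along by its neighbour, with a velocity which a priori is only square integrable. We do not obtain Theorem \ref{T:2} for $d\geq2$ or $N\geq3$, and the case $A=0$ asked about in \cite{LM3} is not covered.

The paper is organized as follows. In Section \ref{S:2} we show that every weak solution satisfies a local entropy identity. Section \ref{S:3} contains the proof of Theorem \ref{T:1}; the time weight and the propagation of smallness to smaller balls used there are adapted from De Nitti and Fischer \cite{DF}. In Section \ref{S:4} we localize the energy, and in Section \ref{S:5} we combine both functionals to prove Theorem \ref{T:2}.

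\section{The local entropy identity}\label{S:2}

Let $\M$ be the centered maximal operator on $\R$. If $0\leq v\in H^2(\R)$, then $|v(x+h)-v(x)-hv'(x)|\leq2h^2\M v''(x)$ for all $h$. Since $v\geq0$, this gives Glaeser's inequality \cite{G} in the form
\begin{equation}\label{eq:G}
|v'|^2\leq8v\,\M v''.
\end{equation}
Applying it on lines, we recover an inequality of Lions and Villani \cite{LV}:
\begin{equation}\label{eq:LV}
\big\||\nabla v|^2/v\big\|_{L_2}\leq C\|v\|_{H^2}\qquad\text{for $0\leq v\in H^2(\R^d)$.}
\end{equation}
Such expressions are set equal to zero on $\{v=0\}$, where $\nabla v$ and $D^2v$ vanish a.e. Put $L(s):=s(2+|\ln s|)^2$. Multiplying $v$ by a cut-off function and using the Cauchy--Schwarz inequality, we get for $0<\ell<\min\{1,R\}$
\begin{equation}\label{eq:log}
\|(2+|\ln v|)\nabla v\|_{L_2(\B_{R-\ell})}\leq C\ell^{-1}\|v\|_{H^2(\B_R)}^{1/2}\|L(v)\|_{L_2(\B_R)}^{1/2}.
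\end{equation}
We also need the Gagliardo--Nirenberg inequalities on $\B_R$, $1/2\leq R\leq3$:
\begin{gather}
\|v\|_{L_p}^p\leq C\|v\|_{L_1}^{p-q}\|v\|_{H^2}^q,\qquad q:=\frac{2d(p-1)}{d+4}<2,\quad 1\leq p\leq2+\frac2d,\label{eq:GN1}\\
\|v\|_{H^1}^2\leq C\|v\|_{L_2}\|v\|_{H^2}\leq C\|v\|_{L_1}^{4/(d+4)}\|v\|_{H^2}^{2(d+2)/(d+4)}.\label{eq:GN2}
\end{gather}
As $L(s)^2\leq C(s+s^{2+2/d})$, the functions $L(u_i)$ and $(2+|\ln u_i|)\nabla u_i$ belong to $L_2((0,T)\times\B_R)$ for every weak solution and every $R$.

\begin{lemma}\label{L:ent}
Let $u$ be a weak solution and $\psi\in C_c^\infty(\R^d)$. Then $t\mapsto\int\psi\Phi(u_i(t))\,dx$ agrees a.e. with an absolutely continuous function on $[0,T]$, and
\begin{equation}\label{eq:ent}
\frac d{dt}\int\psi\Phi(u_i)\,dx=-\int P_i\big[\psi\Delta u_i+(2+\ln u_i)\nabla u_i\cdot\nabla\psi+u_i\ln u_i\,\Delta\psi\big]dx.
\end{equation}
\end{lemma}

\begin{proof}
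We use a commutator argument in the spirit of \cite{DL}, with a kernel that has exponential tails. Write $v:=u_i$, assume $v\not\equiv0$, and let $\eta$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$. Since $|\nabla\eta|+|D^2\eta|\leq C\eta$, the positive function $v_\e:=\eta_\e*v$ satisfies
\begin{equation}\label{eq:tail}
\e|\nabla v_\e|+\e^2|D^2v_\e|\leq Cv_\e.
\end{equation}
For $\delta\in(0,1)$ define $F$ by $F(0)=0$ and $F'(s)=\ln\frac{s+\delta}{1+\delta s}$. Then
\[
|F'(s)|\leq\min\{|\ln\delta|,|\ln s|\},\qquad 0\leq F''(s)\leq(s+\delta)^{-1},\qquad |F'''(s)|\leq(s+\delta)^{-2}.
\]
Translates of $\eta_\e$ are admissible in \eqref{eq:W}, by approximation. With $\varphi_\e:=\psi F'(v_\e)$ we thus have
\begin{equation}\label{eq:moll}
\frac d{dt}\int\psi F(v_\e)\,dx=-\int P_i\dv\big(v\nabla(\eta_\e*\varphi_\e)\big)\,dx.
\end{equation}
We claim that the divergence is bounded in $L_2$ by $C\|v\|_{H^2}$ for $\e\leq1$, where $C$ may now depend on $\psi$ and $\delta$. Its value at $x$ is
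\[
\int\eta(z)\big[v(x)\Delta\varphi_\e(y)+\nabla v(x)\cdot\nabla\varphi_\e(y)\big]dz,\qquad y:=x-\e z.
\]
By \eqref{eq:tail}, $\e|\nabla\varphi_\e|+\e^2|D^2\varphi_\e|\leq C$. Moreover,
\[
v_\e|D^2\varphi_\e|+|\nabla v_\e||\nabla\varphi_\e|\leq CG_\e,\qquad G_\e:=v_\e+|D^2v_\e|+|\nabla v_\e|^2/v_\e,
\]
and $\|G_\e\|_{L_2}\leq C\|v\|_{H^2}$ by \eqref{eq:LV}. Write
\[
\nabla v(x)=\nabla v_\e(y)+R_1,\qquad v(x)=v_\e(y)+\e z\cdot\nabla v_\e(y)+R_2.
\]
Since $\eta$ is even, Taylor's formula gives $\|R_k\|_{L_2(dx)}\leq C\e^k(1+|z|)^k\|v\|_{H^2}$. Using \eqref{eq:tail} once more, the bracket is bounded by
\[
C(1+|z|)G_\e(y)+C\e^{-1}|R_1|+C\e^{-2}|R_2|,
\]
and the claim follows from Minkowski's inequality.

For a.e. $t$ we have $\eta_\e*\varphi_\e\to\psi F'(v)$ in $H^1$. By the claim, the divergence in \eqref{eq:moll} converges weakly in $L_2$ to
\[
\psi\big[vF''\Delta v+(F''+vF''')|\nabla v|^2\big]+(2vF''+F')\nabla v\cdot\nabla\psi+vF'\Delta\psi.
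\]
The claim also provides a majorant in $L_1(0,T)$, so that we may let $\e\to0$ in the time integral of \eqref{eq:moll}. Finally, as $\delta\to0$, we have $sF''\to1$ and $s(F''+sF''')\to0$ boundedly for $s>0$, while $F'\to\ln$ and $F\to\Phi$. Dominated convergence, justified by \eqref{eq:LV} and \eqref{eq:log}, yields \eqref{eq:ent}.
\end{proof}

\section{The proof of Theorem \ref{T:1}}\label{S:3}

Summing \eqref{eq:W} over $i$ and integrating by parts, we find from the symmetry of $A$ that
\begin{equation}\label{eq:mass}
\begin{aligned}
\frac d{dt}\int\rho\varphi\,dx={}&\sum_{i,k}A_{ik}\int\Big[D^2\varphi\nabla u_i\cdot\nabla u_k+\frac{\Delta\varphi}2\nabla u_i\cdot\nabla u_k+u_i\nabla u_k\cdot\nabla\Delta\varphi\Big]dx\\
&+\sum_i\int(Bu)_i\dv(u_i\nabla\varphi)\,dx.
\end{aligned}
\end{equation}
Only first derivatives of $u$ occur here. This leaves enough room to compensate for the logarithms in \eqref{eq:ent}, as the next result shows.

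\begin{prop}\label{P:1}
Let $|B|\leq1$, $\vartheta:=1/(d+2)$, and let $u$ be a weak solution on $[0,1]$ with $M:=\sup_t\int_{\B_1}\rho(t)\leq1$. Then, for all $s,t\in[0,1]$,
\begin{gather}
\int_0^1\tau^\vartheta\|u(\tau)\|_{H^2(\B_{3/4})}^2\,d\tau\leq CM^{1-\vartheta},\label{eq:cacc}\\
\int_{\B_{1/2}}\rho(t)\,dx\leq\int_{\B_1}\rho(s)\,dx+CM^{1+1/(d+4)}.\label{eq:decay}
\end{gather}
\end{prop}

\begin{proof}
Let $3/4\leq r<R\leq1$ and $\ell:=R-r$. Choose $\zeta\in C_c^\infty(\B_{R-\ell/2})$ with $0\leq\zeta\leq1$, $\zeta=1$ on $\B_r$, and $|D^k\zeta|\leq C\ell^{-k}$. Let $H$ be the continuous representative of $\sum_i\int\zeta^2\Phi(u_i)\,dx$ and set
\[
X:=\|u\|_{H^2(\B_R)},\qquad S:=\sum_i\|L(u_i)\|_{L_2(\B_R)},\qquad Y(r):=\int_0^1t^\vartheta\|u\|^2_{H^2(\B_r)}dt.
\]
By \eqref{eq:GN2},
\[
\|u\|_{H^2(\B_r)}^2\leq C\|\Delta(\zeta u)\|_{L_2}^2+C\|\zeta u\|_{L_2}^2\leq C\|\zeta\Delta u\|_{L_2}^2+C\ell^{-4}XS.
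\]
Since $A$ is positive definite, \eqref{eq:ent} and \eqref{eq:log} give
\[
H'+c\|u\|^2_{H^2(\B_r)}\leq C\ell^{-4}(X^{3/2}S^{1/2}+XS).
\]
In \eqref{eq:GN1} we have $p-q\geq1-q/2$, so that $\int_{\B_R}|u|^p\leq CM^{1-q/2}X^q$. The choice $p=2+2/d$ gives $S^2\leq C(M+M^{1-q/2}X^q)$. By Young's inequality there is $K=K(d)$ such that, for any $\delta>0$,
\[
H'+c\|u\|^2_{H^2(\B_r)}\leq\delta X^2+C_\delta\ell^{-K}M.
\]
We multiply by $t^\vartheta$ and integrate:
\[
cY(r)\leq\delta Y(R)+C_\delta\ell^{-K}M-H(1)+\vartheta\int_0^1t^{\vartheta-1}H\,dt.
\]
From $-\Phi(s)\leq Cs^{1-\vartheta}$ we get $-H(1)\leq CM^{1-\vartheta}$. Next, $\Phi(s)\leq Cs^p$ with $p=1+\vartheta/2$, for which $q<\vartheta$. Hence
\[
t^{\vartheta-1}H\leq Ct^{\vartheta-1}M^{1-q/2}X^q\leq\delta t^\vartheta X^2+C_\delta t^{\vartheta-2/(2-q)}M,
\]
and the last power of $t$ is integrable because $q/(2-q)<\vartheta$. For small $\delta$ we arrive at
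\[
Y(r)\leq\tfrac12Y(R)+C(R-r)^{-K}M^{1-\vartheta}.
\]
As $Y(1)<\infty$, the usual iteration over the radii \cite[Lemma 6.1]{Gi} gives $Y(3/4)\leq CM^{1-\vartheta}$, which is \eqref{eq:cacc}.

Now take $\varphi\in C_c^\infty(\B_{3/4})$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $\B_{1/2}$. By \eqref{eq:mass}, \eqref{eq:GN2}, and H\"older's inequality, the total variation of $t\mapsto\int\rho\varphi\,dx$ is at most
\[
C\int_0^1\|u\|^2_{H^1(\B_{3/4})}dt\leq CM^{\frac4{d+4}}\,Y(3/4)^{\frac{d+2}{d+4}}\Big(\int_0^1t^{-1/2}dt\Big)^{\frac2{d+4}}\leq CM^{\frac{d+5}{d+4}}.\qedhere
\]
\end{proof}

If $u$ solves \eqref{eq:S}, then
\begin{equation}\label{eq:scale}
\wt u(t,x):=\tau r^{-4}u(t_0+\tau t,x_0+rx)
\end{equation}
solves \eqref{eq:S} with $B$ replaced by $r^2B$. Fix an interval $I\subset[0,T]$, a time $s\in I$, a point $x_0$, and $R>0$ with $R^2|B|\leq1$. With $r_k:=2^{-k}R$, define
\begin{equation}\label{eq:mu}
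\mu_k:=\frac{|I|}{r_k^{d+4}}\sup_{t\in I}\int_{\B_{r_k}(x_0)}\rho(t)\,dx,\qquad\nu_k:=\frac{|I|}{r_k^{d+4}}\int_{\B_{r_k}(x_0)}\rho(s)\,dx.
\end{equation}
When $\mu_k\leq1$, \eqref{eq:decay} gives $\mu_{k+1}\leq2^{d+4}(\nu_k+C\mu_k^{1+1/(d+4)})$. Hence there is $\e_0\in(0,1)$, depending only on $d,N,A$, such that
\begin{equation}\label{eq:prop}
\mu_k\leq\e_0\quad\text{and}\quad\nu_k\leq2^{-d-5}\e_0\qquad\Longrightarrow\qquad\mu_{k+1}\leq\e_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:1}]
We may assume $m>0$. Let $I=[s,t]$, $m|I|\leq\e_0R^{d+4}$, and $R^2|B|\leq1$, so that $\mu_0\leq\e_0$. If $\dist(x_0,\supp\rho(s))>R$, then all $\nu_k$ vanish, and $\mu_k\leq\e_0$ for all $k$ by \eqref{eq:prop}. The averages of $\rho(t)$ over $\B_{r_k}(x_0)$ therefore tend to zero. By Lebesgue's differentiation theorem, $\supp\rho(t)$ lies within distance $R$ of $\supp\rho(s)$.

If $R:=(mt/\e_0)^{1/(d+4)}$ satisfies $R^2|B|\leq1$, this proves $(1)$. Otherwise we take $R:=|B|^{-1/2}$ and apply the result on at most $2mt/(\e_0R^{d+4})$ consecutive time intervals.

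For $(3)$ we take $I=[0,t]$, $s=0$, $x_0\in E$, and $R=|B|^{-1/2}$, or $R$ large if $B=0$. The assumptions give $\mu_0\leq\e_0$ and $\nu_k\leq\kappa t\leq2^{-d-5}\e_0$, and we conclude as before.

For $(2)$, fix $x_0$ and let $V(t):=m^{-1}\int|x-x_0|^2\rho(t)\,dx$. By $(1)$ and \eqref{eq:mass},
\[
mV'=2(d+2)\E_1(u)\geq c\|\nabla\rho\|_{L_2}^2.
\]
Half of the mass lies within distance $\sqrt{2V}$ of $x_0$, so that $\|\rho\|_{L_2}\geq cmV^{-d/4}$. Nash's inequality then gives $\|\nabla\rho\|^2_{L_2}\geq cm^2V^{-(d+2)/2}$. Thus $V(t)\geq c(mt)^{2/(d+4)}$, and it remains to choose $x_0\in\supp\rho(t)$.
\end{proof}

\section{The local energy identity}\label{S:4}

From now on $d=1$, $N=2$, and $u$ has finite energy. Then $u$ is bounded and continuous, $u(t)\in H^1$ for every $t$, and
\begin{equation}\label{eq:flux}
\p_tu_i+\p_xJ_i=0,\qquad J_i:=\sqrt{u_i}\,\wt j_i,\qquad\wt j_i:=j_i-\sqrt{u_i}\,(B\p_xu)_i\in L_2.
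\end{equation}
For a.e. $t$, \eqref{eq:J} shows that $u_iQ_i$ is locally absolutely continuous in $x$. Hence $Q_i\in H^1_{loc}(\{u_i>0\})$ and $\sqrt{u_i}\,\p_xQ_i=j_i$ on that set. We first extend an inequality of Bernis \cite{B2} to the system.

\begin{lemma}\label{L:B}
For a.e. $t$ we have $\int|\p_x^2u|^3\,dx\leq C\int|j|^2\,dx$.
\end{lemma}

\begin{proof}
Primes denote $x$-derivatives of $u_i$ and $q_i$. Let $K:=A^{-1}$, $q_i:=\sqrt{K_{ii}}\,Q_i$, and $\kappa:=K_{12}/\sqrt{K_{11}K_{22}}\in(-1,1)$. Then
\[
u_1''=\sqrt{K_{11}}\,(q_1+\kappa q_2),\qquad u_2''=\sqrt{K_{22}}\,(q_2+\kappa q_1).
\]
For $k>0$ set $\theta(s):=s\min\{|s|,k\}$ and $\Theta(s):=s\theta(s)$. As $\theta$ is odd and increasing, $|\theta(q_1)q_2|+|\theta(q_2)q_1|\leq\Theta(q_1)+\Theta(q_2)$. Therefore
\[
(1-|\kappa|)\,I_k\leq\sum_iK_{ii}^{-1/2}\int\theta(q_i)u_i''\,dx,\qquad I_k:=\sum_i\int\Theta(q_i)\,dx<\infty.
\]
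We integrate by parts on each component of $\{u_i>0\}$. At a finite endpoint $a$ we have $|u_i'|\leq|x-a|^{1/2}\|u_i''\|_{L_2}$, while $\liminf_{x\to a}|x-a|q_i^2=0$. At an infinite endpoint we use $q_iu_i'\in L_1$. So the boundary terms vanish along suitable sequences, and \eqref{eq:G} gives
\[
I_k\leq C\|j\|_{L_2}\sum_i\Big(\int\min\{|q_i|,k\}^2\,\M u_i''\,dx\Big)^{1/2}.
\]
The integrand is at most $\Theta(q_i)+\Theta(\M u_i'')$. The weak type estimate
\[
|\{\M h>\lambda\}|\leq C\lambda^{-1}\int_{\{|h|>\lambda/2\}}|h|\,dx
\]
and the bound $\Theta'(\lambda)\leq3\lambda\min\{\lambda,k\}$ imply $\int\Theta(\M h)\leq C\int\Theta(h)$, uniformly in $k$. Since $\Theta(2s)\leq8\Theta(s)$, we obtain $I_k\leq C\|j\|_{L_2}I_k^{1/2}$. Now let $k\to\infty$.
\end{proof}

\begin{lemma}\label{L:E}
For $\psi\in C_c^\infty(\R)$, the function $e:=\frac12\int\psi\,A\p_xu\cdot\p_xu\,dx$ is absolutely continuous on $[0,T]$, and
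\[
e'=-\sum_i\int\big[\psi\,j_i\wt j_i+J_i\big(2\psi'Q_i+\psi''(A\p_xu)_i\big)\big]dx.
\]
\end{lemma}

\begin{proof}
Let the index $\e$ now denote convolution in $x$ with a standard mollifier supported in $[-\e,\e]$. By \eqref{eq:flux}, the identity holds for the mollified functions with $J_{i,\e}\p_xQ_{i,\e}$ in place of $j_i\wt j_i$. It suffices to show that this product converges to $j_i\wt j_i$ in $L_1((0,T)\times\R)$.

Fix $(t,x)$ and put $h:=\M(\p_x^2u_i)(t,x)$. By \eqref{eq:G}, on $[x-\e,x+\e]$ the function $u_i$ differs from $u_i(x)$ by at most $\e\sqrt{8u_i(x)h}+2\e^2h$. If $u_i(x)>100\e^2h$, then $u_i$ is comparable to $u_i(x)$ on this interval, and
\[
|J_{i,\e}\p_xQ_{i,\e}|\leq C\,\M\wt j_i\,\M j_i.
\]
Otherwise $u_i\leq C\e^2h$ on this interval. Since $|\p_xQ_{i,\e}|\leq C\e^{-1}\M Q_i$, we then have
\begin{equation}\label{eq:bad}
|J_{i,\e}\p_xQ_{i,\e}|\leq Ch^{1/2}\,\M Q_i\cdot\frac1{2\e}\int_{x-\e}^{x+\e}|\wt j_i|\,dy\leq Ch^{1/2}\,\M Q_i\,\M\wt j_i.
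\end{equation}
By Lemma \ref{L:B}, $h$ and $\M Q_i$ belong to $L_3((0,T)\times\R)$, so both majorants are integrable. The product converges to $j_i\wt j_i$ a.e. on $\{u_i>0\}$. By the first inequality in \eqref{eq:bad} it converges to zero a.e. on $\{u_i=0\}$, where $\wt j_i=0$. Dominated convergence completes the proof.
\end{proof}

\begin{prop}\label{P:2}
Under the assumptions of Proposition \ref{P:1}, a solution with finite energy satisfies
\[
\sup_{1/2\leq t\leq1}\|u(t)\|^2_{H^1(\B_{1/2})}+\int_{1/2}^1\big(\|u\|_{H^2(\B_{1/2})}^2+\|j\|^2_{L_2(\B_{1/2})}\big)dt\leq C.
\]
\end{prop}

\begin{proof}
Take $\psi=\zeta^8$ in Lemma \ref{L:E}, where $\zeta\in C_c^\infty(\B_{3/4})$, $0\leq\zeta\leq1$, and $\zeta=1$ on $\B_{1/2}$. Let $X:=\|u\|_{H^2(\B_{3/4})}$. Since $|\psi'|+|\psi''|\leq C\zeta^6$ and
\[
\|\zeta^4u\|_{L_\infty}\leq\|\p_x(\zeta^4u)\|_{L_1}\leq C(1+e^{1/2}),
\]
Young's inequality gives
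\[
e'+\frac12\int\psi|j|^2dx\leq C\|\zeta^4u\|_{L_\infty}X^2\leq C(1+e)X^2.
\]
By \eqref{eq:cacc}, $\int_{1/4}^1X^2dt\leq C$, and in particular $e\leq C$ at some time in $(1/4,1/2)$. We conclude with Gronwall's lemma.
\end{proof}

\section{The proof of Theorem \ref{T:2}}\label{S:5}

The two layers play symmetric roles. We write $(f,g):=(u_1,u_2)$ and study the support of $f$. The main step is to show that $f$ needs a definite time to cross a region in which $g$ is positive.

\begin{prop}\label{P:3}
Given $\Lambda\geq1$, there is $\tau=\tau(\Lambda,A)\in(0,1]$ with the following property. Let $|B|\leq1$ and $T\leq\tau$. Assume that $f(0)=0$ and $g(0)\geq1/\Lambda$ on $\B_4$, and that
\[
\sup_{0\leq t\leq T}\|u(t)\|_{H^1(\B_4)}+\|u\|_{L_2(0,T;H^2(\B_4))}+\|j\|_{L_2((0,T)\times\B_4)}\leq\Lambda.
\]
Then $f=0$ on $[0,T]\times\B_1$.
\end{prop}

Until this proposition is proved, constants may depend on $\Lambda$, but not on $T\leq1$.

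\subsection{The drift}
Averaging \eqref{eq:flux} over intervals of length $t^{1/4}$ and using the $H^1$-bound, we get $|u(t,x)-u(0,x)|\leq Ct^{1/8}$ on $\B_4$. For small $\tau$ we thus have
\begin{equation}\label{eq:small}
g\geq1/(2\Lambda)\quad\text{and}\quad f\leq CT^{1/8}\qquad\text{on $[0,T]\times\B_4$.}
\end{equation}
Let $w:=(Au)_2$. Since $\p_x^3w=j_2/\sqrt g$, the function $w$ is bounded in $L_2(0,T;H^3(\B_4))$. With $\gamma:=A_{12}/A_{22}$ and $a:=A_{11}-A_{12}^2/A_{22}>0$ we have
\begin{equation}\label{eq:P1}
P_1=a\p_x^2f+\pi,\qquad\pi:=\gamma\p_x^2w-(Bu)_1.
\end{equation}
So $f$ solves a Thin Film equation with the drift $b:=\p_x\pi$. The functions $P_1$, $\pi$, and $b$ are bounded in $L_2((0,T)\times\B_4)$. We shall split $b$ into a part which is bounded in space and a part which is small where $f$ is small.

Extend $\sigma:=A_{22}g$ from $[-4,4]$ by even reflection to $\T:=\R/16\mathbb Z$. Then $\sigma\geq c$ and $\|\sigma\|_{L_\infty(0,T;H^1(\T))}\leq C$. For $z_0\in H^1(\T)$ and $F,G\in L_2((0,T)\times\T)$ we consider the linear problem
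\begin{equation}\label{eq:lin}
\p_tz+\p_x(\sigma\p_x^3z)=-\p_xF+G,\qquad z(0)=z_0.
\end{equation}
Galerkin's method and testing with $z-\p_x^2z$ show that it has a unique solution in $L_2(0,T;H^3)\cap H^1(0,T;H^{-1})$, and that
\begin{equation}\label{eq:lin2}
\|z\|_{L_2(0,T;H^3)}\leq C\cN,\qquad\cN:=\|z_0\|_{H^1}+\|F\|_{L_2}+\|G\|_{L_2}.
\end{equation}

\begin{lemma}\label{L:lin}
Let $r:[0,T]\to[1,3]$ be continuous and non-increasing, and assume that $F=0$ on $\{|x|<r(t)\}$. Then, for $0<\ell<1$,
\[
\int_0^T\|\p_x^3z(t)\|_{L_\infty(\B_{r(t)-\ell})}\,dt\leq CT^{1/4}\ell^{-5}\cN.
\]
\end{lemma}

\begin{proof}
Assume first that $F\equiv0$. We test the trigonometric Galerkin approximations with $t\p_x^4z$ and use
\[
\|\p_x\sigma\,\p_x^3z\|_{L_2}\leq C\|\p_x^3z\|_{L_\infty}\leq C\|\p_x^3z\|_{L_2}^{1/2}\|\p_x^4z\|_{L_2}^{1/2}.
\]
Together with \eqref{eq:lin2}, this gives $\int_0^Tt\|\p_x^4z\|^2_{L_2}dt\leq C\cN^2$, a bound which persists in the limit. By H\"older's inequality,
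\begin{equation}\label{eq:lin3}
\int_0^T\|\p_x^3z\|_{L_\infty}dt\leq C\int_0^Tt^{-1/4}\|\p_x^3z\|_{L_2}^{1/2}\big(t^{1/2}\|\p_x^4z\|_{L_2}\big)^{1/2}dt\leq CT^{1/4}\cN.
\end{equation}

In the general case let $y\in\frac\ell4\mathbb Z$ satisfy $|y|+\ell/2\leq r(0)$, and let $T_y$ be the last time at which $|y|+\ell/2\leq r(t)$. Choose a cut-off function $\zeta\in C_c^\infty(\B_{\ell/2}(y))$ equal to one on $\B_{\ell/4}(y)$. On $(0,T_y)$ the function $\zeta z$ solves \eqref{eq:lin} with $F\equiv0$ and with $G$ replaced by
\begin{equation}\label{eq:cut}
\zeta G+\zeta'\sigma\p_x^3z+\p_x\big[\sigma(3\zeta'\p_x^2z+3\zeta''\p_xz+\zeta'''z)\big].
\end{equation}
The $L_2$-norm of this function is at most $C\ell^{-4}\cN$. The sets $[0,T_y]\times\B_{\ell/4}(y)$ cover $\{|x|<r(t)-\ell\}$, and there are at most $C/\ell$ of them. We apply \eqref{eq:lin3} to each $\zeta z$ and sum.
\end{proof}

By \eqref{eq:flux}, on $(0,T)\times\B_4$ we have
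\[
\p_tw+\p_x(\sigma\p_x^3w)=-\p_xF+\p_x\big(\sigma(B\p_xu)_2\big),\qquad F:=A_{21}J_1.
\]
Fix $\chi\in C_c^\infty(\B_4)$ with $\chi=1$ on $\B_3$. Computing as in \eqref{eq:cut}, we see that $z:=\chi w$ solves \eqref{eq:lin} with data $(\chi w(0),\chi F,G)$ for which $\cN\leq C$. For $D\subset(0,T)\times\B_3$, let $z_D$ be the solution with data $(0,F\mathbf 1_D,0)$. Since $J_1=\sqrt f\,\wt j_1$,
\begin{equation}\label{eq:zD}
\|\p_x^3z_D\|_{L_2}\leq C\|F\|_{L_2(D)}\leq C\sup_Df^{1/2}.
\end{equation}

\subsection{Proof of Proposition \ref{P:3}}
Let $\ell_k:=2^{-k}/6$ and $r_0(t):=3$. We define recursively
\begin{align*}
D_k&:=\{(t,x):0<t<T,\ |x|<r_k(t)\},\\
\lambda_0(t)&:=|\gamma|\,\|\p_x^3(z-z_{D_0})\|_{L_\infty(\B_{3-\ell_0})}+\|B\p_xu\|_{L_\infty(\B_4)},\\
\lambda_k(t)&:=|\gamma|\,\|\p_x^3(z_{D_{k-1}}-z_{D_k})\|_{L_\infty(\B_{r_k(t)-\ell_k})},\qquad k\geq1,\\
r_{k+1}(t)&:=r_k(t)-3\ell_k-\int_0^t\lambda_k\,ds.
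\end{align*}
The construction can be continued as long as
\begin{equation}\label{eq:sum}
\sum_{l=0}^k\int_0^T\lambda_l\,dt\leq1,
\end{equation}
because then $r_{k+1}\geq1$. A telescoping sum shows that
\begin{equation}\label{eq:split}
|b-\gamma\p_x^3z_{D_k}|\leq\lambda_0+\cdots+\lambda_k=-r_{k+1}'\qquad\text{for $|x|<r_k(t)-\ell_k$.}
\end{equation}
Put
\[
M_k:=\sup_t\int_{\B_{r_k(t)}}f\,dx,\qquad Y_k^2:=\int_0^T\|f\|^2_{H^2(\B_{r_k(t)})}dt,\qquad Z_k:=M_k+Y_k^4.
\]
These numbers are bounded by a constant. From the $H^1$-bound, \eqref{eq:GN1}, and \eqref{eq:GN2} we obtain
\begin{equation}\label{eq:int}
\begin{gathered}
\sup_{D_k}f\leq CM_k^{1/3},\qquad\|f\|_{L_2(D_k)}\leq CM_k^{4/5}Y_k^{1/5},\\
\|f\|_{L_2(D_k)}+\|\p_xf\|_{L_2(D_k)}\leq CM_k^{2/5}Y_k^{3/5}.
\end{gathered}
\end{equation}
The flux datum of $z-z_{D_0}$ vanishes on $D_0$. That of $z_{D_{k-1}}-z_{D_k}$ is $F\mathbf 1_{D_{k-1}\setminus D_k}$ and vanishes on $D_k$. Hence Lemma \ref{L:lin}, \eqref{eq:zD}, and \eqref{eq:int} yield
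\begin{equation}\label{eq:lam}
\int_0^T\lambda_0\,dt\leq CT^{1/4},\qquad\int_0^T\lambda_k\,dt\leq CT^{1/4}2^{5k}M_{k-1}^{1/6}\quad(k\geq1).
\end{equation}

Assume \eqref{eq:sum}. Let $\theta$ be smooth and non-increasing, with $\theta=1$ on $(-\infty,0]$ and $\theta=0$ on $[1,\infty)$, and set
\[
\psi(t,x):=\theta\big((|x|-r_{k+1}(t))/\ell_k\big).
\]
Then $\psi=1$ on $D_{k+1}$, $\psi=0$ for $|x|\geq r_k(t)-2\ell_k$, and $\p_t\psi=r_{k+1}'|\p_x\psi|$. As $f$ is bounded and continuous, \eqref{eq:W} and \eqref{eq:ent} hold between any two times. By the product rule and density, they extend to compactly supported weights in $W^{1,1}(0,T;C^2)$, such as $\psi$.

We first estimate the mass. By \eqref{eq:P1},
\[
\frac d{dt}\int f\psi\,dx=a\int\Big[\frac32|\p_xf|^2\p_x^2\psi+f\p_xf\,\p_x^3\psi\Big]dx+\int f(\p_t\psi+b\,\p_x\psi)\,dx.
\]
In view of \eqref{eq:split}, the last integrand is at most $f|\gamma\p_x^3z_{D_k}||\p_x\psi|$. Since $f(0)=0$ on $\B_4$, \eqref{eq:zD} and \eqref{eq:int} give
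\begin{equation}\label{eq:Mk}
M_{k+1}\leq C8^k\big(M_k^{4/5}Y_k^{6/5}+M_k^{4/5+1/6}Y_k^{1/5}\big).
\end{equation}

Next, the entropy identity and \eqref{eq:P1} lead to
\begin{align*}
\frac d{dt}\int\psi\Phi(f)\,dx+a\int\psi|\p_x^2f|^2dx={}&\int\big[\p_t\psi\,\Phi(f)+(\psi b+\pi\p_x\psi)\p_xf\big]dx\\
&-\int P_1\big[(2+\ln f)\p_xf\,\p_x\psi+f\ln f\,\p_x^2\psi\big]dx.
\end{align*}
As $f$ is bounded, $|\Phi(f)|+L(f)\leq Cf^{16/17}$. By \eqref{eq:sum}, the entropy at time $T$ and the term with $\p_t\psi$ contribute at most $C2^kM_k^{16/17}$. For the other terms we use the $L_2$-bounds for $b,\pi,P_1$, together with \eqref{eq:log} and \eqref{eq:int}. With $W_k:=M_k^{4/5}Y_k^{1/5}$ the result is
\begin{equation}\label{eq:Yk}
Y_{k+1}^2\leq C4^k\big(M_k^{16/17}+M_k^{2/5}Y_k^{3/5}+Y_k^{1/2}W_k^{8/17}+W_k^{16/17}\big).
\end{equation}

We now insert $M_k\leq Z_k$ and $Y_k\leq Z_k^{1/4}$. The powers of $Z_k$ in \eqref{eq:Mk} are $11/10$ and $61/60$, and the smallest one in \eqref{eq:Yk} is $21/40$. Consequently
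\begin{equation}\label{eq:Zk}
Z_{k+1}\leq C_016^kZ_k^{61/60}.
\end{equation}
Fix $\delta\in(0,1]$ with $C_0\delta^{1/60}\leq16^{-60}$. Every term in \eqref{eq:Mk} and \eqref{eq:Yk} contains a positive power of $M_k$, and $M_0\leq CT^{1/8}$ by \eqref{eq:small}. So, for small $\tau$, \eqref{eq:sum} holds with $k=0$ and $Z_1\leq\delta16^{-60}$.

Suppose that $Z_l\leq\delta16^{-60l}$ for $1\leq l\leq k$. By \eqref{eq:lam}, the sum in \eqref{eq:sum} is then at most $CT^{1/4}$, with $C$ independent of $k$. Thus \eqref{eq:sum} holds if $\tau$ is small, and \eqref{eq:Zk} gives $Z_{k+1}\leq\delta16^{-60(k+1)}$. By induction, $r_k\geq1$ for all $k$ and $M_k\to0$. This proves Proposition \ref{P:3}.\qed

\subsection{Proof of Theorem \ref{T:2}}
Constants depend again only on $A$, and we may assume $m>0$. We call $y\in\R$ a \emph{barrier} on $[t_0,t_1]$ if
\[
\liminf_{r\to0}r^{-2}\sup_{t_0\leq t\leq t_1}\int_{\B_r(y)}f(t)\,dx=0.
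\]
If $|\varphi'|\leq C/r$, then \eqref{eq:flux} gives
\[
\int_{t_0}^{t_1}\!\!\int_{\B_r(y)}|J_1\varphi'|\,dx\,dt\leq Cr^{-1}\|\wt j_1\|_{L_2}\Big(\int_{t_0}^{t_1}\!\!\int_{\B_r(y)}f\,dx\,dt\Big)^{1/2}.
\]
Hence the mass of $f$ between two barriers is constant on $[t_0,t_1]$. Let $R(t):=(2^{11}mt/\e_0)^{1/5}$, with $\e_0$ as in \eqref{eq:prop}.

\begin{lemma}\label{L:bar}
There is $c_0\in(0,1]$, depending only on $A$, such that the following holds. Let $0<t_0<t_1\leq\min\{(1+c_0)t_0,T\}$, $R:=R(t_1)$, and $R^2|B|\leq1$. If $f(t_0)=0$ on $\B_R(x_0)$, then $\B_R(x_0)$ contains a barrier on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
We use \eqref{eq:mu} with $I=[0,t_1]$ and $s=t_0$. The choice of $R$ ensures that $\mu_0\leq\e_0$ and $\nu_0,\nu_1\leq2^{-6}\e_0$. If $\nu_k\leq2^{-6}\e_0$ for all $k$, then $\mu_k\leq\e_0$ for all $k$ by \eqref{eq:prop}, and $x_0$ is a barrier.

Otherwise let $k\geq2$ be the first index with $\nu_k>2^{-6}\e_0$. By \eqref{eq:prop}, $\mu_{k-2}\leq\e_0$. We apply \eqref{eq:scale} to map $[0,t_1]\times\B_{r_{k-2}}(x_0)$ onto $[0,1]\times\B_1$, and obtain a solution $(\wt f,\wt g)$ to which Proposition \ref{P:2} applies. At the time $\wt s:=t_0/t_1\in[1/2,1)$ we have
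\[
\wt f(\wt s)=0\quad\text{on $\B_1$},\qquad\int_{\B_{1/4}}\wt g(\wt s)\,dx=4^{-5}\nu_k\geq2^{-16}\e_0.
\]
By the $H^1$-bound of Proposition \ref{P:2}, there are $y\in\B_{1/4}$ and $h=h(A)\in(0,1/16]$ such that $\wt g(\wt s)\geq2^{-17}\e_0$ on $\B_{4h}(y)$. We rescale $\B_{4h}(y)$ to $\B_4$, keep the time scale, and take $\wt s$ as initial time. The bounds required in Proposition \ref{P:3} then hold with some $\Lambda=\Lambda(A)$, on a time interval of length $1-\wt s\leq c_0$. With $c_0:=\tau(\Lambda,A)$ it follows that $\wt f=0$ on $[\wt s,1]\times\B_h(y)$, so the point corresponding to $y$ is a barrier.
\end{proof}

Let $t_0,t_1$ be as in the lemma and $\dist(x,\supp f(t_0))>2R(t_1)$. Then there is a barrier on each side of $x$, within distance $2R(t_1)$, and $f(t_1)$ vanishes between the two. Thus
\begin{equation}\label{eq:step}
\supp f(t_1)\subset\supp f(t_0)+[-2R(t_1),2R(t_1)].
\end{equation}

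To start the iteration of \eqref{eq:step}, let $f(0)=0$ on a bounded interval $(x_1,x_2)$ and let $\delta>0$ be small. Each of the intervals $(x_1,x_1+\delta)$ and $(x_2-\delta,x_2)$ contains a barrier on $[0,s]$ for small $s>0$. Indeed, if $g(0)$ vanishes identically on that interval, this follows from Theorem \ref{T:1}\,$(1)$. If not, $g(0)$ has a positive lower bound on a subinterval, and we rescale and apply Proposition \ref{P:3}, with $\Lambda$ depending on the solution. Hence $f(s)=0$ on $(x_1+\delta,x_2-\delta)$ for all small $s$.

Now let $t\in(0,T]$ satisfy $R(t)^2|B|\leq1$ and put $s_n:=(1+c_0)^{-n}t$. For large $n$, $f(s_n)$ vanishes on $(x_1+\delta,x_2-\delta)$. Applying \eqref{eq:step} on $[s_n,s_{n-1}],\ldots,[s_1,s_0]$ shortens this interval at each end by at most
\[
\sum_{n\geq0}2R(s_n)\leq C(mt)^{1/5}.
\]
Letting $\delta\to0$, we obtain the assertion for such $t$. If $R(t)^2|B|>1$, we divide $[0,t]$ into at most $C|B|^{5/2}mt$ intervals whose length $s$ satisfies $R(s)^2|B|\leq1$. On each of them the support advances by at most $C|B|^{-1/2}$, which gives the bound $C|B|^2mt$. The proof of Theorem \ref{T:2} is complete.\qed

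\end{document}
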